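\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\E{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\bL{{\mathbb L}}
\def\ad{\mathrm{ad}}
\def\im{\mathrm{im}}

\numberwithin{equation}{section}

\begin{document}

\title[Realization of modules as homology: a short proof]{A short proof of the realization of modules as homology of CW-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai, Liu and Yang showed that any group $G$, together with finitely many permutation $RG$-modules, is realized by the self-homotopy equivalences of an $R$-local CW-complex acting on consecutive homology groups. We give a short proof of their theorem. It needs no graphs and no Diophantine analysis, and all its Lie brackets have length at most six. It applies to all $RG$-modules that are free over $R$. The dimension of the complex and the primes to be inverted are bounded linearly in the connectivity.
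\end{abstract}

\maketitle

\section{Introduction}

The group $\E(X)$ of self-homotopy equivalences of a space $X$ acts on the homology of $X$. Costoya, Gomes and Viruel \cite{CGV} asked which actions arise in this way.

\begin{question}
Given a group $G$ and a graded $\Z G$-module $M$, is there a space $X$ such that $\E(X)\cong G$ and $H_*(X;\Z)\cong M$ as modules over this group?
\end{question}

They used finite spaces to treat finitely generated permutation modules over finite groups. For simply-connected CW-complexes, the condition $\E(X)\cong G$ alone is Kahn's realizability problem \cite{K}. Costoya and Viruel settled it for finite $G$ in \cite{CV0}, and in \cite{CV1} they realized faithful finitely generated $\Q G$-modules of finite groups as homotopy groups. Benkhalifa \cite{MB} proposed a construction for arbitrary groups. Bai, Liu and Yang \cite{BLY} pointed out an error in it, modified the construction, and obtained the theorem below.

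For a subring $R\subset\Q$, we write $\rho(R)$ for the smallest prime that is not a unit of $R$, with $\rho(\Q)=\infty$, and $X_R$ for the $R$-localization of $X$.

\begin{theorem}[\cite{BLY}]\label{old}
Let $G$ be a group and let $M_1,\dots,M_k$ be permutation $RG$-modules, with $k\geq2$. Let $n\geq 3k+5$ be an integer such that $\rho(R)>20n^3-33n^2+8n+4$. Then some $(8n^2-6n+1)$-connected finite-dimensional CW-complex $X$ satisfies $\E(X_R)\cong G$ and, equivariantly,
$$H_{k(8n^2-2n-2)+i+1}(X_R;\Z)\cong M_i,\qquad i=1,\dots,k.$$
If $G$ is finite and the $M_i$ are finitely generated, $X$ can be taken finite.
\end{theorem}

The proof in \cite{BLY} encodes the modules in a graph and builds a differential graded Lie algebra from brackets of length about $5n$. It locates a degree in which this algebra vanishes by a case analysis of a Diophantine equation, kills homology in $3n$ successive steps, and finds the equivalences by expanding the differentials. We give a shorter argument, which proves more.

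\begin{theorem}\label{main}
Let $G$ be a group and let $M_1,\dots,M_k$ be $RG$-modules that are free over $R$, with $k\geq1$. Let $N$ be an integer such that
$$N\geq 48(k+32),\qquad \rho(R)\geq 3N.$$
Then there is a $\lceil 15N/16\rceil$-connected CW-complex $X$ of dimension at most $6N$ such that
\begin{enumerate}
\item $\E(X_R)\cong G$;
\item $H_{N+i+1}(X_R;\Z)\cong M_i$ for $i=1,\dots,k$;
\item these isomorphisms carry the action of $\E(X_R)$ to the action of $G$.
\end{enumerate}
If $G$ is finite and the $M_i$ are finitely generated, $X$ can be taken finite.
\end{theorem}

Theorem \ref{old} follows by taking $N=k(8n^2-2n-2)$. We also recover the answer to Kahn's problem given in \cite{BLY}, now with linear bounds.

\begin{corollary}\label{cor}
Let $G$ be a group, let $c\geq792$ be an integer and suppose that $\rho(R)\geq6c$. Then $G\cong\E(X_R)$ for a $c$-connected CW-complex $X$ of dimension at most $12c$, which can be taken finite if $G$ is finite.
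\end{corollary}

The main new idea is to use many generators and short relations. We take one generator $x_j$ in each degree of an interval, and an isolated pair of generators on either side of it. An equivalence multiplies each $x_j$ by a scalar. Relations of length five force these scalars to have the form $\alpha\beta^j$, and two more relations give $\beta=1$ and $\alpha=1$. The last relation involves only the isolated generators, so the degrees next to it are empty for elementary reasons. Once the $x_j$ are fixed, they serve to pad tensors of any of the relevant degrees into a single degree, and the group is recovered as the stabilizer of a module of tensors.

We keep several ideas from \cite{MB,BLY}: the use of Anick's models, a generator $t$ with $dt=[x,x]$ and its cycle $[x,t]$, the killing of homology up to an empty degree, and the way of detecting brackets in the tensor algebra. Forcing scalars to be $1$ by comparing monomials goes back to Arkowitz and Lupton \cite{AL}. Lemma \ref{group} combines two known devices, namely grouplike elements, as in \cite{CMV}, and the rigidity of a well-ordering, used by Birkhoff \cite{B} to realize groups by posets. The only substantial result that we quote is Anick's theorem.

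Section 2 recalls that theorem and a standard obstruction lemma. Section 3 constructs the Lie algebra. Section 4 determines its self-homotopy equivalences and proves the results stated above.

\section{Preliminaries}

Assume $\rho(R)>3$. We write $\langle V\rangle$ for the free $R$-module on a set $V$. For a positively graded free $R$-module $W$, we regard the free graded Lie algebra $\bL(W)$ as a subalgebra of the tensor algebra $TW$. Its submodules are free, because $R$ is a principal ideal domain. We abbreviate
$$[y_1,\dots,y_l]=(\ad\, y_1)\cdots(\ad\, y_{l-1})(y_l).$$

Let $r,m$ be positive integers with
\begin{equation}\label{range}
m<\min\big(r+2\rho(R)-3,\ r\rho(R)-1\big).
\end{equation}
The objects of $DGL_r^m(R)$ are the differential graded Lie algebras (dgl's) $L=(\bL(W),d)$ with $W$ free over $R$ and concentrated in degrees $r,\dots,m$. The \emph{cylinder} of $L$ is $(\bL(W\oplus sW\oplus DsW),D)$, where $|sw|=|w|+1$, and $D$ extends $d$ and sends $sw$ to $Dsw$. Let $S$ be the derivation with $S(w)=sw$ and $S(sw)=S(Dsw)=0$, and put $\theta=DS+SD$. Then $e^\theta$ is a dgl automorphism of the cylinder. A \emph{homotopy} from $f$ to $g$ is a dgl morphism $F$ on the cylinder with $F=f$ and $Fe^\theta=g$ on $L$ \cite[pp.~425--426]{AN1}. Homotopic morphisms induce the same map on homology. We write $\E(L)$ for the group of homotopy classes of self-homotopy equivalences of $L$.

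We use Anick's equivalence of homotopy categories in the following form, which is also the form used in \cite{BLY}.

\begin{theorem}[{\cite[Section 8]{AN1}, \cite[Theorem 1]{AN2}}]\label{anick}
Assume \eqref{range}, and let $L=(\bL(W),d)$ belong to $DGL_r^m(R)$. Then there is an $r$-connected CW-complex $X$ of dimension at most $m+1$, finite if $W$ has finite rank, with isomorphisms
$$\E(X_R)\cong\E(L),\qquad \widetilde H_{q+1}(X_R;\Z)\cong H_q\big(L/[L,L]\big)$$
that are compatible with the actions of these groups.
\end{theorem}

The next lemma is standard obstruction theory; compare \cite[Section 2]{BS}.

\begin{lemma}\label{obs}
Let $f,g:(\bL(W),d)\to L'$ be morphisms in $DGL_r^m(R)$ that agree on $W_{\leq p}$. If $H_q(L')=0$ for every $q>p$ with $W_q\neq0$, then $f\simeq g$.
\end{lemma}

\begin{proof}
Let $C_q$ be the cylinder of $\bL(W_{\leq q})$. On $C_p$ take the constant homotopy, given by $F(w)=f(w)$ and $F(sw)=F(Dsw)=0$. Suppose that $q>p$ and that the homotopy $F$ has been defined on $C_{q-1}$. For a basis element $w$ of $W_q$ we have $e^\theta(w)=w+Dsw+\epsilon$ with $\epsilon\in C_{q-1}$. Since $D\epsilon=e^\theta(dw)-dw$, the element $g(w)-f(w)-F(\epsilon)$ is a cycle of degree $q$. It therefore equals $dy$ for some $y$. Setting $F(w)=f(w)$, $F(sw)=y$ and $F(Dsw)=dy$ extends the homotopy to $C_q$.
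\end{proof}

\section{From modules to Lie algebras}

Fix data as in Theorem \ref{main} and put $M=M_1\oplus\dots\oplus M_k$. Choose a non-empty free $G$-set $V$ and a surjection of $RG$-modules $\pi:\langle V\rangle\to M$. Take $V$ finite if $G$ is finite and $M$ is finitely generated. Fix an element $v_0\in V$ and a well-ordering $\leq$ of $V$.

Grade $A=\langle V\rangle\oplus M$ by placing $V$ in degree $N$ and $M_i$ in degree $N+i$. Let $J\subset A\oplus A^{\otimes2}\oplus A^{\otimes3}$ be the submodule spanned by the elements
\begin{alignat}{2}
&v\otimes v-v-\pi(v), &\qquad& v\in V,\label{J1}\\
&gv_0\otimes gv\otimes gv', && g\in G,\ \ v,v'\in V,\ \ v\leq v'.\label{J2}
\end{alignat}
These elements need not be homogeneous. The group $G$ acts faithfully on $A$ and preserves $J$.

\begin{lemma}\label{group}
Every degree-preserving $R$-linear automorphism $\varphi$ of $A$ with $\varphi(J)\subset J$ is the action of an element of $G$.
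\end{lemma}

\begin{proof}
Let $v\in V$ and write $\varphi(v)=\sum_{u\in V}\lambda_uu$. The image of \eqref{J1} lies in $J$ and has no cubic part. Its component in $\langle V\rangle$ then shows that
$$\varphi(v)\otimes\varphi(v)-\varphi(v)-\varphi\pi(v)=\sum_u\lambda_u\big(u\otimes u-u-\pi(u)\big).$$
The components in $M$ give $\varphi\pi(v)=\pi\varphi(v)$. The quadratic components give $\lambda_u^2=\lambda_u$, and $\lambda_u\lambda_{u'}=0$ for $u\neq u'$. Since $\varphi(v)\neq0$, we get $\varphi(v)\in V$. Thus the automorphism $\varphi$ permutes $V$.

For $v\leq v'$, the tensor $\varphi(v_0)\otimes\varphi(v)\otimes\varphi(v')$ lies in $J$, so it is one of the tensors \eqref{J2}. Hence $\varphi(v_0)=gv_0$ for a unique $g\in G$, and $g^{-1}\varphi(v)\leq g^{-1}\varphi(v')$. An order-preserving permutation of a well-ordered set is the identity, so $\varphi=g$ on $V$. As $\pi$ is surjective and commutes with both maps, $\varphi=g$ on $M$ as well.
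\end{proof}

Let $h$ be the least odd integer with $16h>N+k$. Then $16h\leq N+k+32$ and $h>N/16\geq3(k+32)$. So $h>99$, and every homogeneous $a\in A$ satisfies
\begin{equation}\label{degA}
0<16h-|a|<h/3.
\end{equation}
Put $I=\{0,2\}\cup\{h,h+1,\dots,2h\}\cup\{3h,3h+2\}$. Define the dgl
$$\cL^0=(\bL(W),d),\qquad W=A\oplus\langle x_j\mid j\in I\rangle\oplus\langle t\rangle,$$
by
$$|x_j|=15h+j,\qquad |t|=30h+5,\qquad dA=0,\qquad dx_j=0,\qquad dt=[x_2,x_2].$$
Here $[x_2,x_2]=2x_2^2\neq0$, because $|x_2|$ is odd. We fix a homogeneous basis of $A$. Its elements, the $x_j$ and $t$ are called the \emph{generators}.

\begin{lemma}\label{gap}
We have $\cL^0_q=W_q$ for $q<30h$ and for $q=30h+5$, and
$$\cL^0_{90h+1}=\cL^0_{90h+3}=0.$$
\end{lemma}

\begin{proof}
Give $t$ weight $2$ and the other generators weight $1$. Write the degree of a word of weight $l$ as $15hl+e$, and call $e$ its excess. The generators $x_0,x_2,t$ have excess $0,2,5$, and all others have excess greater than $5$. A product of two or more generators thus has degree at least $30h$, and cannot have degree $30h+5$. This proves the first claim.

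Now consider a word of degree $90h+1$ or $90h+3$. Its weight is at most $6$. Weight $6$ would require excess $1$ or $3$, which is impossible. If the weight is at most $5$, then either the word involves only $x_{3h}$ and $x_{3h+2}$, and has even degree, or its degree is at most $4(18h+2)+17h<90h$. So there is no such word.
\end{proof}

We next define three kinds of cycles in $\cL^0$.

(a) Call a multiset $\mu$ of five elements of $I$ \emph{admissible} if its sum is $5h$, it contains $2$ at most once, and some element occurs in it exactly once. For each admissible $\mu$, choose one listing $j_1,\dots,j_5$ in which $j_5$ is unrepeated. Let $\Omega$ be the set consisting of the brackets
$$\omega_\mu=[x_{j_1},\dots,x_{j_5}]\qquad\text{and}\qquad\omega_*=[x_{3h},x_{2h-7},x_2,t].$$
They all have degree $80h$, and $d\omega_*=0$ because $[x_2,[x_2,x_2]]=0$. Let $P$ be the span of the differences $\omega-\omega'$ with $\omega,\omega'\in\Omega$.

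(b) Define a linear map $\Phi:A\oplus A^{\otimes2}\oplus A^{\otimes3}\to\cL^0_{80h}$ on homogeneous elements by
$$\Phi(a_1\otimes\dots\otimes a_l)=[a_1,\dots,a_l,\underbrace{x_h,\dots,x_h}_{4-l},x_j],\qquad j=h+\sum_{i=1}^l\big(16h-|a_i|\big).$$
By \eqref{degA} we have $h<j<2h$, so $x_j$ is a generator different from $x_h$.

(c) In degree $90h+2$, put
$$z=[x_0,x_0,x_0,x_0,x_0,x_2]-[x_{3h},x_{3h},x_{3h},x_{3h},x_{3h+2}].$$

\begin{lemma}\label{ind}
The elements of $\Omega$, the two terms of $z$, and the values of $\Phi$ on tensor products of generators are linearly independent modulo $d\cL^0$.
\end{lemma}

\begin{proof}
Each of them is a bracket $[y_1,\dots,y_l]$ of generators in which $y_l$ occurs only once. Its expansion in $TW$ has exactly one word ending in $y_l$, namely $y_1\cdots y_l$, with coefficient $1$. Two of our brackets involve the same multiset of generators only if both are values of $\Phi$, and then they have the same last entry. Hence the word $y_1\cdots y_l$ occurs in none of the other brackets. It occurs in no boundary either: it contains $x_2$ at most once, whereas every word in a boundary contains $x_2^2$.
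\end{proof}

In particular $\Phi$ is injective, and the sum $\langle\Omega\rangle+\im\,\Phi+d\cL^0_{80h+1}$ is direct. Define a subcomplex $K\subset\cL^0$ by
$$K_q=\begin{cases}
P\oplus\Phi(J)\oplus d\cL^0_{80h+1},& q=80h,\\
\cL^0_q,& 80h<q<90h+2,\\
Rz,& q=90h+2,\\
0,&\text{otherwise.}
\end{cases}$$
Since $\cL^0$ vanishes in degrees $90h+1$ and $90h+3$,
\begin{equation}\label{key}
K_{q-1}\neq0\quad\Longrightarrow\quad K_q=\cL^0_q.
\end{equation}

Finally we attach a cone on $K$. Let $\overline K=\{\overline\kappa\mid\kappa\in K\}$ be a copy of $K$ with degrees raised by one, and set
$$\cL=(\bL(W\oplus\overline K),d),\qquad d\overline\kappa=\kappa-\overline{d\kappa}.$$
This is a dgl containing $\cL^0$, with generators in degrees $15h,\dots,90h+3$. The inequalities \eqref{degA} give $15h<N<16h$. Since $\rho(R)\geq3N>45h$, condition \eqref{range} holds for $r=15h$ and $m=90h+3$.

\begin{lemma}\label{cone}
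The dgl $\cL$ has the following properties.
\begin{enumerate}
\item If $K_{q-1}\neq0$, then $H_q(\cL)=0$.
\item Every dgl endomorphism $f$ of $\cL$ preserves $\cL^0$ and maps the cycles of $K$ into $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bracket involving $\overline K$ has degree greater than $95h$. So if $K_{q-1}\neq0$, then \eqref{key} gives $\cL_q=K_q\oplus\overline{K_{q-1}}$. For $y\in K_q$ and $\kappa\in K_{q-1}$ we have
\begin{equation}\label{dcone}
d(y+\overline\kappa)=(dy+\kappa)-\overline{d\kappa}.
\end{equation}

(1) If $y+\overline\kappa$ is a cycle, then $\kappa=-dy$, and so $y+\overline\kappa=d\overline y$.

(2) The algebras $\cL$ and $\cL^0$ agree in the degrees of $W$, so $f(\cL^0)\subset\cL^0$. Let $\kappa'\in K_{q-1}$ be a nonzero cycle. Then $f(\kappa')=df(\overline{\kappa'})$ has the form \eqref{dcone} and lies in $\cL^0$. Hence it equals $dy+\kappa$, which belongs to $K$.
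\end{proof}

\section{Determination of the self-homotopy equivalences}

Let $G$ act on $\cL^0$ through its action on $A$, fixing $t$ and the $x_j$. The map $\Phi$ is equivariant, so $K$ is invariant. The formula $g\overline\kappa=\overline{g\kappa}$ extends the action to $\cL$.

\begin{lemma}\label{rigid}
Every self-homotopy equivalence $f$ of $\cL$ agrees on $\cL^0$ with an element of $G$.
\end{lemma}

\begin{proof}
For $q<30h$, Lemma \ref{gap} gives $H_q(\cL)=\cL_q=W_q$. Hence $f$ restricts to a degree-preserving automorphism $\varphi$ of $A$, and $f(x_j)=c_jx_j$ for units $c_j\in R$. By the same lemma $f(t)$ is a multiple of $t$, and applying $d$ shows that $f(t)=c_2^2t$.

Thus $f$ multiplies each element of $\Omega$ by a scalar and preserves $\im\,\Phi$. By Lemmas \ref{cone}\,(2) and \ref{ind},
$$f(P)\subset P,\qquad f(\Phi(J))\subset\Phi(J),\qquad f(z)\in Rz.$$
The coefficients of any element of $P$ in the basis $\Omega$ sum to zero. So the first inclusion says that $f$ multiplies all elements of $\Omega$ by the same scalar $\gamma$. In particular $\prod_{j\in\mu}c_j=\gamma$ for every admissible $\mu$.

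For $h\leq j<2h$, the admissible multisets
$$\{0,\,h,\,h,\,j+1,\,3h-j-1\}\qquad\text{and}\qquad\{0,\,h,\,h+1,\,j,\,3h-j-1\}$$
give $c_{j+1}/c_j=c_{h+1}/c_h$. Hence there are units $\alpha,\beta$ with $c_j=\alpha\beta^j$ for $h\leq j\leq2h$, and $\gamma=c_0\alpha^4\beta^{5h}$. The multiset $\{0,0,h,2h,2h\}$ gives $\gamma=c_0^2\alpha^3\beta^{5h}$. Therefore $c_0=\alpha$ and $\gamma=\alpha^5\beta^{5h}$. The multisets
$$\{0,2,h,2h-2,2h\},\qquad\{0,0,0,2h,3h\},\qquad\{0,0,0,2h-2,3h+2\}$$
now show that $c_j=\alpha\beta^j$ for $j=2$, $3h$ and $3h+2$, and hence for all $j\in I$.

The element $\omega_*$ is multiplied by $c_{3h}c_{2h-7}c_2^3=\alpha^5\beta^{5h-1}$. This equals $\gamma$, so $\beta=1$. The two terms of $z$ are then multiplied by $\alpha^6$ and $\alpha^5$. Since they are independent and $f(z)\in Rz$, we get $\alpha=1$.

So $f$ fixes $t$ and every $x_j$, and therefore $f\Phi=\Phi\varphi$. As $\Phi$ is injective, the inclusion $f(\Phi(J))\subset\Phi(J)$ gives $\varphi(J)\subset J$. Lemma \ref{group} finishes the proof.
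\end{proof}

\begin{lemma}\label{iso}
The action of $G$ on $\cL$ induces an isomorphism $G\cong\E(\cL)$.
\end{lemma}

\begin{proof}
The homomorphism $G\to\E(\cL)$ is injective because $G$ acts faithfully on $H_N(\cL)=\langle V\rangle$. Let $f$ be a self-homotopy equivalence. By Lemma \ref{rigid} it agrees with some $g\in G$ on $\cL^0$. By Lemma \ref{cone}\,(1), the homology of $\cL$ vanishes in every degree in which $\overline K$ is nonzero. Lemma \ref{obs} with $p=80h$ gives $f\simeq g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{anick} to $\cL$ with $r=15h$ and $m=90h+3$. The resulting complex $X$ is $15h$-connected and has dimension at most $90h+4$. From $15h<N<16h$ we get $15h\geq\lceil15N/16\rceil$ and $90h+4\leq6N$. By Lemma \ref{iso}, $\E(X_R)\cong G$.

In degrees below $30h$, the complex $\cL/[\cL,\cL]$ is $W$ with zero differential. Hence
$$H_{N+i+1}(X_R;\Z)\cong W_{N+i}=M_i,\qquad i=1,\dots,k,$$
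and these isomorphisms are equivariant.

If $G$ is finite and the $M_i$ are finitely generated, then $W$ has finite rank. So does $K$, since it is concentrated in finitely many degrees of $\bL(W)$. In this case $X$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{old}]
Permutation modules are free over $R$. Put $N=k(8n^2-2n-2)$. Since $k\geq2$ and $n\geq3k+5\geq11$, we have
\begin{gather*}
N\geq944k\geq48(k+32),\\
3N<8n^3<20n^3-33n^2+8n+4<\rho(R),\\
15N/16>N/2\geq8n^2-2n-2\geq8n^2-6n+1.
\end{gather*}
So Theorem \ref{main} applies and gives all the assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{main} with $k=1$, $M_1=0$ and $N=2c$.
\end{proof}

\end{document}
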